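\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}

\title{\bf\Large Long and short cycles in claw-free graphs\\ with complete closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closure of a claw-free graph is obtained by repeatedly turning a connected neighborhood into a clique. Ryj\'a\v{c}ek, Saito and Schelp proved that a claw-free graph of order $n$ with complete closure has a cycle of length $n-1$. They conjectured that, for fixed $c_1,c_2$ and large $n$, it has cycles of all lengths from $3$ to $c_1$ and from $n-c_2$ to $n$. Ryj\'a\v{c}ek, Skupie\'n and Vr\'ana disproved the assertion on short cycles for large $c_1$, leaving the assertion on long cycles open. We prove that such a graph has cycles of all lengths from $n/2+1$ to $n$, and that this range is best possible for every $n\geq13$. We also show that a fixed cycle length is forced for large $n$ if and only if it is at most $7$. This settles the conjecture for every pair $c_1,c_2$.

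\medskip
\noindent{\bf Keywords:} claw-free graph; closure; region; cycle length; pancyclic graph
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and undefined terms are as in \cite{BM}.

Let $G$ be a graph. We write $|G|$ for its order, $N(v)$ for the neighborhood of a vertex $v$, and $G[X]$ for the subgraph induced by a set $X$. An \emph{$(a,b)$-path} is a path with ends $a$ and $b$. Its \emph{length} is its number of edges, and $d(a,b)$ is the least such length. A \emph{clique} is a set of pairwise adjacent vertices, not necessarily maximal, and $v$ is \emph{simplicial} if $N(v)$ is a clique. A graph is \emph{claw-free} if none of its induced subgraphs is a $K_{1,3}$.

A vertex $x$ of a claw-free graph $G$ is \emph{eligible} if $G[N(x)]$ is connected and not complete. Choose an eligible vertex, add the edges that make its neighborhood a clique, and repeat until no eligible vertex is left. The resulting graph is the \emph{closure} $\cl(G)$.

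\begin{theorem}[Ryj\'a\v{c}ek \cite{Ry}]\label{ThRy}
Let $G$ be a claw-free graph. Then $\cl(G)$ does not depend on the choices made, and it is the line graph of a triangle-free graph. Moreover, $G$ is hamiltonian if and only if $\cl(G)$ is hamiltonian.
\end{theorem}

Thus a claw-free graph on $n\geq3$ vertices with complete closure has a cycle of length $n$. Its closure has cycles of all lengths from $3$ to $n$, and one may ask which of these lengths already occur in the graph itself.

\begin{theorem}[Ryj\'a\v{c}ek, Saito and Schelp \cite{RSS}]\label{ThRSS}
A claw-free graph on $n\geq4$ vertices with complete closure has a cycle of length $n-1$.
\end{theorem}

The same authors expected that only lengths far from both extremes can be missing.

\begin{conjecture}[Ryj\'a\v{c}ek, Saito and Schelp \cite{RSS}]\label{CoRSS}
Let $c_1,c_2$ be fixed. If $n$ is large enough, then every claw-free graph of order $n$ with complete closure has a cycle of length $\ell$ whenever $3\leq\ell\leq c_1$ or $n-c_2\leq\ell\leq n$.
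\end{conjecture}

The assertion on short cycles fails when $c_1$ is large.

\begin{theorem}[Ryj\'a\v{c}ek, Skupie\'n and Vr\'ana \cite{RSV}]\label{ThRSV}
For $2\leq\kappa\leq5$ and every sufficiently large $\ell$, there are infinitely many claw-free graphs of connectivity $\kappa$ with complete closure and with no cycle of length $\ell$.
\end{theorem}

To our knowledge, the assertion on long cycles has remained open, with Theorem \ref{ThRSS} the best result towards it. We first record some limits on what can be true.

\begin{proposition}\label{PrEx}
In each of the following cases there is a claw-free graph of order $n$ with complete closure and with no cycle of length $\ell$:
\begin{enumerate}
\item $n\geq13$ and $\ell=\lceil n/2\rceil$;
\item $n=24$ and $\ell=7$;
\item $\ell\geq8$ and $n$ is sufficiently large in terms of $\ell$.
\end{enumerate}
\end{proposition}

Our principal result proves the assertion on long cycles, with the constant $c_2$ replaced by $n/2-1$.

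\begin{theorem}\label{ThLong}
Let $G$ be a claw-free graph on $n\geq3$ vertices with complete closure. Then $G$ has a cycle of length $\ell$ for every integer $\ell$ with $n/2+1\leq\ell\leq n$.
\end{theorem}

By Proposition \ref{PrEx} (1), this range cannot be extended by even one length when $n\geq13$. For short cycles we obtain the following, where both $7$ and $25$ are best possible by Proposition \ref{PrEx} (2) and (3).

\begin{theorem}\label{ThShort}
Let $G$ be a claw-free graph on $n\geq25$ vertices with complete closure. Then $G$ has cycles of lengths $3,4,5,6$ and $7$.
\end{theorem}

Proposition \ref{PrEx} and Theorems \ref{ThLong} and \ref{ThShort} together decide Conjecture \ref{CoRSS} in all cases.

\begin{theorem}\label{ThIff}
Let $c_1\geq3$ and $c_2\geq0$ be integers. The statement of Conjecture \ref{CoRSS} holds for $c_1,c_2$ if and only if $c_1\leq7$. In that case it holds for all $n\geq\max\{25,2c_2+2\}$.
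\end{theorem}

Our starting point is the method of \v{C}ada, Li, Ning and Zhang \cite{CLNZ}, developed for degree conditions on the end-vertices of induced subgraphs. They divide a claw-free graph into \emph{regions}, the subgraphs induced by the maximal cliques of its closure. Each region has complete closure, and a \emph{frontier vertex}, shared by two regions, is simplicial in both. This lets them transfer paths from the closure back to the graph. A graph with complete closure has only one region, so we apply the idea one level lower and split that region into two or three smaller ones. The lengths of the paths across a region need not form an interval. We show that they have density at least $1/2$, counted downwards from the length of a Hamilton path, and an additive argument then fills all the gaps.

Since regions have complete closure \cite[Lemma 3]{CLNZ}, Theorem \ref{ThLong} also applies to an arbitrary claw-free graph $G$. If $\cl(G)$ has clique number $\omega\geq3$, then $G$ has cycles of all lengths from $\omega/2+1$ to $\omega$.

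\section{Some preliminaries}

The only result that we use without proof is Theorem \ref{ThRy}. A graph is \emph{diamond-free} if none of its induced subgraphs is $K_4$ with one edge deleted. The following facts are well known.

\begin{lemma}\label{LeDiamond}
Let $G$ be a claw-free graph and $H$ a diamond-free graph. Then
\begin{enumerate}
\item the union of two cliques of $H$ with at least two common vertices is a clique;
\item if $G$ is a subgraph of $H$, then so is $\cl(G)$; and
\item $\cl(G)$ is diamond-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two nonadjacent vertices of the union, together with two common vertices, would induce a diamond.

(2) The neighborhood in $H$ of a vertex $x$ contains no induced path on three vertices, so its components are complete. If $x$ is eligible in a subgraph of $H$, then its neighborhood in that subgraph lies in one such component. Hence every edge added in the construction of $\cl(G)$ is an edge of $H$.

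(3) In the line graph of a triangle-free graph, every edge lies in exactly one maximal clique. Now apply Theorem \ref{ThRy}.
\end{proof}

From now on, adapting the terminology of \cite{CLNZ}, we use the word \emph{region} for any claw-free graph of order at least $2$ with complete closure. A region that is a subgraph of another graph is not required to be induced.

\begin{lemma}\label{LeRegion}
Let $G$ be a claw-free graph.
\begin{enumerate}
\item If a region $F$ is a subgraph of $G$, then $V(F)$ is a clique of $\cl(G)$.
\item Suppose that $G$ is the union of two regions with at least two common vertices, or of three pairwise intersecting regions with no vertex common to all three. Then $G$ is a region.
\item If $G$ is a region, $|G|\geq3$ and $v$ is simplicial, then $G-v$ is a region.
\item Let $a,b$ be distinct simplicial vertices of $G$. If $\cl(G)$ has a Hamilton $(a,b)$-path, then so does $G$.
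\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{LeDiamond} (2) to the subgraph $F$ of $\cl(G)$.

(2) For two regions, use (1) and Lemma \ref{LeDiamond} (1). For three, choose a common vertex of each pair. These vertices form a triangle of $\cl(G)$ that has two vertices in each region, so three applications of Lemma \ref{LeDiamond} (1) show that $\cl(G)$ is complete.

(3) Let $K$ be a maximal clique of $\cl(G-v)$ containing $N(v)$. Obtain $H$ from $\cl(G-v)$ by adding $v$ and joining it to all of $K$. An induced diamond of $H$ would have to consist of $v$, two vertices of $K$, and a common neighbor of these two outside $K\cup\{v\}$. By Lemma \ref{LeDiamond} (1), this contradicts the maximality of $K$. So $H$ is diamond-free and contains $G$, and hence it is complete. Thus $\cl(G-v)$ is complete.

(4) Obtain $G^+$ from $G$ by adding a vertex $w$ adjacent to $a$ and $b$ only. As $a,b$ are simplicial in $G$, the graph $G^+$ is claw-free. By Lemma \ref{LeDiamond}, $\cl(G^+)$ contains $\cl(G)$, so it is hamiltonian. By Theorem \ref{ThRy}, $G^+$ has a Hamilton cycle. Delete $w$ from this cycle.
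\end{proof}

A \emph{chain} is a sequence of triangles in which consecutive triangles share an edge. Two edges are \emph{linked} if they are equal or lie in triangles of one chain. This is an equivalence relation. A graph of order at least $2$ without isolated vertices is \emph{triangularly connected} if any two of its edges are linked. In particular, $K_2$ is triangularly connected. Part (2) of the next lemma is known (see \cite{Zh}), and we prove it along with part (3).

\begin{lemma}\label{LeTriangle}
Let $G$ be a triangularly connected claw-free graph of order $n$. Then
\begin{enumerate}
\item $G$ is a region;
\item if $n\geq3$, then $G$ has cycles of all lengths from $3$ to $n$; and
\item if $a,b$ are distinct simplicial vertices, then $G$ has $(a,b)$-paths of all lengths from $d(a,b)$ to $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{LeDiamond}, the vertices of a chain in a claw-free graph form a clique in the closure of that graph. This gives (1).

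Let $P$ be a cycle or an $(a,b)$-path with $X=V(P)\neq V(G)$. Take an edge $e$ of $P$ and a chain $T_1,\ldots,T_s$ such that $T_1$ contains $e$ and $T_s$ has a vertex outside $X$. Let $T_j$ be the first triangle with a vertex outside $X$. It has an edge inside $X$, so it has exactly one vertex $v$ outside $X$. The chain $T_1,\ldots,T_j$ lies in $G'=G[X\cup\{v\}]$. Hence $v$ is adjacent in $\cl(G')$ to both ends of $e$, and can be inserted into $P$ there. By Theorem \ref{ThRy} or Lemma \ref{LeRegion} (4), $G'$ has a Hamilton cycle or a Hamilton $(a,b)$-path, respectively. Repeating this step, starting from a triangle or a shortest $(a,b)$-path, gives (2) and (3).
\end{proof}

We next look inside a region. A \emph{splitting} of a graph $G$ is a family of edge-disjoint subgraphs, called \emph{parts}, whose union is $G$, such that every triangle of $G$ lies in one part. Parts are required to be nonempty and to have no isolated vertices. A vertex is \emph{interior} if it lies in exactly one part, and is a \emph{frontier vertex} otherwise. The following lemma is the counterpart of the properties of regions in \cite[Lemmas 2 and 3]{CLNZ}.

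\begin{lemma}\label{LeFrontier}
In a splitting of a claw-free graph $G$,
\begin{enumerate}
\item every part is claw-free;
\item a frontier vertex lies in exactly two parts, is simplicial in both, and is not simplicial in $G$; and
\item an interior vertex is simplicial in its part if and only if it is simplicial in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $vx$ and $vy$ be distinct edges. If they lie in different parts, then $xy\notin E(G)$. If they lie in the same part, then $x,y$ are adjacent in that part if and only if they are adjacent in $G$. This gives (1) and (3), and shows that a frontier vertex is not simplicial in $G$. Three edges at $v$ from three different parts would form an induced claw. So would two edges at $v$ from one part whose other ends are nonadjacent, together with an edge at $v$ from another part. This proves (2).
\end{proof}

The merging rule in the next proof is that of the clique process for $K_4$-bootstrap percolation, due to Balogh, Bollob\'as and Morris \cite{BBM}.

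\begin{lemma}\label{LeSplit}
A region $G$ that is not triangularly connected has a splitting into regions of one of the following types:
\begin{itemize}
\item[{\rm I.}] two parts with at least three common vertices;
\item[{\rm II.}] two parts with exactly two common vertices;
\item[{\rm III.}] three parts, any two of which have exactly one common vertex.
\end{itemize}
In type {\rm I}, $G-v$ is a region for every frontier vertex $v$. In types {\rm II} and {\rm III}, each part has exactly two frontier vertices.
\end{lemma}

\begin{proof}
The classes of linked edges define a splitting with at least two parts. These parts are regions by Lemmas \ref{LeFrontier} (1) and \ref{LeTriangle} (1). Among all splittings into at least two regions, choose one with the fewest parts. Replacing some parts by their union always gives a splitting, so such a union is claw-free.

If two parts have at least two common vertices, then their union is a region by Lemma \ref{LeRegion} (2). By minimality there is no other part, and we have type I or II. So assume that any two parts share at most one vertex. If three parts intersect pairwise, then Lemmas \ref{LeFrontier} (2) and \ref{LeRegion} (2) give type III in the same way.

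Suppose that no three parts intersect pairwise. Obtain $H$ from $G$ by making the vertex set of every part a clique. Each edge of $H$ lies in exactly one of these cliques, and the three edges of a triangle cannot lie in three different ones. So every triangle of $H$ lies in one of the cliques, and $H$ is diamond-free. By Lemma \ref{LeDiamond} (2), $H$ is complete. Fix an edge of a part $F$. Every other vertex forms a triangle of $H$ with this edge, so $V(F)=V(G)$. Then any other part shares two vertices with $F$, a contradiction.

In type I, deleting a frontier vertex $v$ from both parts leaves two regions, by Lemmas \ref{LeFrontier} (2) and \ref{LeRegion} (3). They have at least two common vertices, so $G-v$ is a region. The last assertion follows from Lemma \ref{LeFrontier} (2).
\end{proof}

We close this section with two lemmas on sets of integers. They use the classical counting arguments of Schnirelmann (see \cite[Chapter I]{HR}). For sets $S,T$ of nonnegative integers, write
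\[
S(x)=|S\cap[1,x]|,\qquad S+T=\{i+j:i\in S,\ j\in T\},\qquad r+T=\{r\}+T.
\]
For an integer $t\geq0$, call $S$ \emph{$t$-dense} if $0\in S$ and $S(x)\geq x/2$ for all integers $x$ with $0\leq x\leq t$. This property passes to supersets of $S$ and to smaller values of $t$.

\begin{lemma}\label{LeDense}
Let $S$ be $s$-dense and $T$ be $t$-dense. Then
\begin{enumerate}
\item $S+T$ is $(s+t)$-dense;
\item $S\cup((s+1)+T)$ is $(s+t+2)$-dense; and
\item if $c\geq0$ is an integer with $S(c)+T(c)\geq c$, then $c\in S+T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x\leq s$, use $S\subseteq S+T$. For $s<x\leq s+t$, let $m=\max(S\cap[0,s])$. The sets $S\cap[1,m]$ and $m+(T\cap[1,x-s])$ are disjoint subsets of $(S+T)\cap[1,x]$. Together they have at least $s/2+(x-s)/2$ elements.

(2) For $x\leq s$, use $S$. For $s+1\leq x\leq s+t+1$, the union has at least
\[
\frac s2+1+\frac{x-s-1}{2}=\frac{x+1}{2}
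\]
elements in $[1,x]$. The bound for $x=s+t+1$ also covers $x=s+t+2$.

(3) The sets $S\cap[0,c]$ and $\{c-j:j\in T\cap[0,c]\}$ are subsets of $\{0,\ldots,c\}$ whose sizes sum to at least $c+2$. So they intersect.
\end{proof}

\begin{lemma}\label{LeSum}
Let $t_1\geq t_2\geq t_3\geq0$, and let $S_i$ be $t_i$-dense for $i=1,2,3$. If $c$ is an integer with $0\leq c\leq t_2+t_3$ and $2c\leq t_1+t_2+t_3+1$, then $c\in S_1+S_2+S_3$.
\end{lemma}

\begin{proof}
If $c\leq t_1$, then $S_1$ and $S_2+S_3$ are both $c$-dense, and Lemma \ref{LeDense} (3) applies. So let $c>t_1$, and put $m=\max(S_2\cap[0,t_2])$. Note that $m<c$.

If $c-m\leq t_3$, then $S_1$ and $S_3$ are both $(c-m)$-dense. Hence $c-m\in S_1+S_3$, as required.

Otherwise $m+t_3<c$. Then $S_2\cap[1,m]$ and $m+(S_3\cap[1,t_3])$ are disjoint subsets of $(S_2+S_3)\cap[1,c]$, and so
\[
S_1(c)+(S_2+S_3)(c)\geq\frac{t_1+t_2+t_3}{2}\geq c-\frac12.
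\]
The left side is an integer, so it is at least $c$. Apply Lemma \ref{LeDense} (3) again.
\end{proof}

\section{Proof of Theorem \ref{ThLong}}

For distinct simplicial vertices $a,b$ of a region $G$, set
\[
D(G;a,b)=\{|G|-|P|: P\mbox{ is an $(a,b)$-path of }G\}.
\]
This set records how many vertices an $(a,b)$-path can miss. It contains $0$ by Lemma \ref{LeRegion} (4).

Given a splitting of type II or III with parts $F_i$, put $t_i=|F_i|-2$. Let $D_i=D(F_i;u,v)$, where $u,v$ are the frontier vertices of $F_i$. In type II we also put $t_3=0$ and $D_3=\{0\}$. Let $n=|G|$ and $r=n-|F_1|$. Then
\begin{equation}\label{EqOrder}
\begin{array}{lll}
n=t_1+t_2+2, & r=t_2 & \mbox{in type II},\\[1mm]
n=t_1+t_2+t_3+3, & r=t_2+t_3+1 & \mbox{in type III}.
\end{array}
\end{equation}

\begin{claim}\label{ClPath}
If $a,b$ are distinct simplicial vertices of a region $G$ of order $n$, then $D(G;a,b)$ is $(n-2)$-dense.
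\end{claim}

\begin{proof}
Write $D=D(G;a,b)$. We argue by induction on the number of edges.

Suppose that $G$ is triangularly connected. As $G$ is hamiltonian or is $K_2$, we have $d(a,b)\leq n/2$. By Lemma \ref{LeTriangle} (3), $D$ consists of all integers from $0$ to $n-1-d(a,b)$, and this last number is at least $(n-2)/2$. So $D$ is $(n-2)$-dense.

Otherwise take a splitting as in Lemma \ref{LeSplit}. By Lemma \ref{LeFrontier}, $a$ and $b$ are interior and are simplicial in their parts. In type I, let $v$ be a frontier vertex. Then $D$ contains $\{0\}\cup(1+D(G-v;a,b))$, and we are done by induction and Lemma \ref{LeDense} (2). So assume type II or III. By induction, each $D_i$ is $t_i$-dense.

\medskip
\noindent{\bf Case 1.} The vertices $a,b$ lie in the same part, say $F_1$.

\smallskip
Paths inside $F_1$ show that $D$ contains $r+D(F_1;a,b)$, and $D(F_1;a,b)$ is $t_1$-dense by induction. This suffices if $r=0$, so let $r\geq1$.

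Let $p,q$ be the frontier vertices of $F_1$, and let $j\in D_2+D_3$. The union of the other parts has a $(p,q)$-path $Q$ that misses exactly $j$ of the $r$ vertices outside $F_1$. It meets $F_1$ only in $p$ and $q$. Put $G'=G[V(F_1)\cup V(Q)]$. By Lemma \ref{LeRegion} (1), $V(F_1)$ is a clique of $\cl(G')$. So $\cl(G')$ has a Hamilton $(a,b)$-path: go from $a$ to $p$, follow $Q$ to $q$, and visit the remaining vertices of $F_1$, ending at $b$. By Lemma \ref{LeRegion} (4), $G'$ has such a path too, and thus $j\in D$. We have shown that
\[
D\supseteq(D_2+D_3)\cup\bigl(r+D(F_1;a,b)\bigr).
\]
By (\ref{EqOrder}) and Lemma \ref{LeDense} (1), $D_2+D_3$ is $(r-1)$-dense. By Lemma \ref{LeDense} (2), $D$ is $(r+t_1+1)$-dense, and $r+t_1+1=n-1$.

\medskip
\noindent{\bf Case 2.} The vertices $a,b$ lie in different parts, say $a\in V(F_1)$ and $b\in V(F_2)$.

\smallskip
Let $z$ be a common vertex of $F_1$ and $F_2$, and let $p$ be the other frontier vertex of $F_1$. By Lemma \ref{LeRegion} (3), $F_1-p$ is a region. By induction, $D(F_1-p;a,z)$ is $(t_1-1)$-dense.

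In type II, $F_2-p$ is also a region, and it meets $F_1-p$ only in $z$. Joining two paths at $z$ gives
\[
D\supseteq\{0\}\cup\bigl(1+D(F_1-p;a,z)+D(F_2-p;z,b)\bigr).
\]
The sum of the last two sets is $(t_1+t_2-2)$-dense, by induction and Lemma \ref{LeDense} (1). By Lemma \ref{LeDense} (2), $D$ is $(t_1+t_2)$-dense, and $t_1+t_2=n-2$.

In type III, let $q$ be the common vertex of $F_2$ and $F_3$. For $j\in D_3$, take a $(p,q)$-path $Q$ of $F_3$ missing exactly $j$ vertices of $F_3$. Put $G'=G[V(F_1)\cup V(F_2)\cup V(Q)]$. Both $V(F_1)$ and $V(F_2)$ are cliques of $\cl(G')$. So in $\cl(G')$ we can go from $a$ through all of $V(F_1)$ to $p$, follow $Q$ to $q$, and go through all of $V(F_2)\setminus\{z\}$ to $b$. By Lemma \ref{LeRegion} (4), $j\in D$. We may also join two paths at $z$, avoiding $p$ and the $t_3$ interior vertices of $F_3$. Hence
\[
D\supseteq D_3\cup\bigl((t_3+1)+D(F_1-p;a,z)+D(F_2;z,b)\bigr).
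\]
The sum of the last two sets is $(t_1+t_2-1)$-dense, by induction and Lemma \ref{LeDense} (1). By Lemma \ref{LeDense} (2), $D$ is $(t_1+t_2+t_3+1)$-dense, and $t_1+t_2+t_3+1=n-2$.
\end{proof}

We now prove the theorem in the following form: \emph{if $c\geq0$ is an integer and $G$ is a region of order $n\geq\max\{3,2c+2\}$, then $G$ has a cycle of length $n-c$.} Note that $n-c\geq3$. Again we argue by induction on the number of edges. By Theorem \ref{ThRy} and Lemma \ref{LeTriangle} (2), we may assume that $c\geq1$ and that $G$ is not triangularly connected. Take a splitting as in Lemma \ref{LeSplit}.

\subsection*{The case of type I}

Let $v$ be a frontier vertex. The region $G-v$ has order $n-1\geq2c+1\geq\max\{3,2(c-1)+2\}$. By induction, it has a cycle of length $(n-1)-(c-1)=n-c$.

\subsection*{The case of type II or III}

Number the parts so that $t_1\geq t_2\geq t_3$.

Suppose that $c\geq r$. Then $|F_1|=n-r\geq n-c\geq3$ and $n-r\geq2(c-r)+2$. By induction, $F_1$ has a cycle of length $(n-r)-(c-r)=n-c$.

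Suppose that $c\leq r-1$. By (\ref{EqOrder}),
\[
c\leq t_2+t_3\qquad\mbox{and}\qquad 2c\leq n-2\leq t_1+t_2+t_3+1.
\]
By Claim \ref{ClPath} and Lemma \ref{LeSum}, we can write $c=j_1+j_2+j_3$ with $j_i\in D_i$. In each part $F_i$, take a path between its two frontier vertices that misses exactly $j_i$ vertices of $F_i$. These paths are edge-disjoint and meet only at their ends. Their union is a cycle that misses exactly $c$ vertices of $G$.

This proves Theorem \ref{ThLong}.\hfill$\Box$

\section{Proof of Theorem \ref{ThShort}}

A region of order at least $4$ is complete or, by Lemma \ref{LeDiamond} (2), contains a diamond. In either case it has cycles of lengths $3$ and $4$. For the other lengths we need to understand small regions.

\begin{claim}\label{ClSmall}
Let $F$ be a region of order $k\leq6$, and let $a,b$ be distinct simplicial vertices at distance $d$. Then
\begin{enumerate}
\item $d\leq k/2$, and if $d=k/2$, then $F$ has no other simplicial vertex; and
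\item $F$ has $(a,b)$-paths of all lengths from $d$ to $k-1$.
\end{enumerate}
\end{claim}

\begin{proof}
We may assume that $k\geq3$, so that $F$ is hamiltonian.

(1) A Hamilton cycle consists of two $(a,b)$-paths, so $d\leq k/2$. If equality holds, both are shortest paths, and their internal vertices are not simplicial.

(2) The lengths $k-1$ and $k-2$ occur by Claim \ref{ClPath}. The vertex $a$ has a neighbor outside any given shortest $(a,b)$-path. As $a$ is simplicial, this neighbor can be inserted into the path, so the lengths $d$ and $d+1$ occur. Only the length $3$, when $d=1$ and $k=6$, remains. Here $N(a)\cup\{a\}=N(b)\cup\{b\}$ is a clique. It has at least four vertices, since otherwise its third vertex would be a cut vertex. So it contains an $(a,b)$-path of length $3$.
\end{proof}

Fix $\ell\in\{5,6,7\}$. Call a region \emph{small} if its order is less than $\ell$. Call it \emph{bad} if its order is at least $\ell$ and it has no cycle of length $\ell$. The theorem follows from the next claim.

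\begin{claim}\label{ClBad}
Every bad region $G$ satisfies one of the following:
\begin{itemize}
\item[(a)] $|G|\leq24$, and $G$ has at most one simplicial vertex;
\item[(b)] $\ell=7$, $|G|\leq15$, and $G$ has exactly two simplicial vertices, which are joined by paths of lengths $2,3,4$ and $5$.
\end{itemize}
\end{claim}

\begin{proof}
We use induction on the number of edges. By Lemma \ref{LeTriangle} (2), $G$ is not triangularly connected. Take a splitting as in Lemma \ref{LeSplit}. Each part is small or bad. By Lemma \ref{LeFrontier}, the simplicial vertices of $G$ are exactly the interior simplicial vertices of the parts. In types II and III, let $d_i$ be the distance in $F_i$ between its frontier vertices.

\medskip
\noindent{\bf Case 1.} All parts are small.

\smallskip
If there are two parts, then $\ell\leq|G|\leq2\ell-4$, and Theorem \ref{ThLong} gives a cycle of length $\ell$. So the type is III, and $|G|\leq3(\ell-1)-3\leq15$. By Claim \ref{ClSmall} (2), $G$ has cycles of all lengths from $d_1+d_2+d_3$ to $|G|$. Therefore
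\[
d_1+d_2+d_3\geq\ell+1,\qquad\mbox{while}\qquad d_i\leq|F_i|/2\leq(\ell-1)/2.
\]
This is impossible for $\ell=6$. For $\ell=5$, it forces $d_i=2$ and $|F_i|=4$ for all $i$. Then $G$ has no simplicial vertex by Claim \ref{ClSmall} (1), and (a) holds.

For $\ell=7$, we may assume that $d_2=d_3=3$ and $d_1\geq2$. By Claim \ref{ClSmall} (1), every simplicial vertex of $G$ is an interior vertex of $F_1$. The graph $F_1$ is $2$-connected and not complete. So it has a minimal separating set with at least two vertices, none of which is simplicial in $F_1$. As $F_1$ also has two simplicial frontier vertices, $G$ has at most $|F_1|-4\leq2$ simplicial vertices. If it has fewer than two, then (a) holds. If it has two, say $u$ and $v$, then $|F_1|=6$. Since $F_1$ has four simplicial vertices, Claim \ref{ClSmall} (1) shows that $u,v$ are at distance at most $2$ in $F_1$. Now Claim \ref{ClSmall} (2) gives (b).

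\medskip
\noindent{\bf Case 2.} Some part, say $F_1$, is bad.

\smallskip
Every part has at least two frontier vertices, and they are simplicial in it. By induction, every bad part satisfies (b), and its only simplicial vertices are its two frontier vertices. In particular, $\ell=7$ and the type is II or III.

Put $[\alpha_i,\beta_i]=[2,5]$ if $F_i$ is bad, and $[\alpha_i,\beta_i]=[d_i,|F_i|-1]$ if $F_i$ is small. The frontier vertices of $F_i$ are joined in $F_i$ by paths of all lengths from $\alpha_i$ to $\beta_i$, and $\alpha_i\leq3$. Hence $G$ has cycles of all lengths from $\sum\alpha_i$ to $\sum\beta_i$.

In type II we have $\alpha_1+\alpha_2\leq5$, so $5+\beta_2\leq6$ and $F_2=K_2$. Then $|G|\leq15$ and $G$ has no simplicial vertex.

In type III we have $\beta_1+\beta_2+\beta_3\geq7$, so $2+\alpha_2+\alpha_3\geq8$. Thus $F_2$ and $F_3$ are small, with $d_2=d_3=3$. Then $|G|\leq15+6+6-3=24$, and $G$ has no simplicial vertex by Claim \ref{ClSmall} (1).

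In both types, (a) holds.
\end{proof}

This proves Theorem \ref{ThShort}.\hfill$\Box$

\section{Proof of Proposition \ref{PrEx}}

For $k\geq3$, the \emph{strip} $L_k$ has vertices $v_1,\ldots,v_k$, with $v_i$ adjacent to $v_j$ when $1\leq|i-j|\leq2$. It is claw-free and triangularly connected, and hence is a region. Its \emph{ends} $v_1$ and $v_k$ are simplicial and are at distance $\lfloor k/2\rfloor$.

Each example below is a union of regions, called \emph{pieces}. Two pieces share at most one vertex, and every shared vertex lies in exactly two pieces and is simplicial in both. Such a union is claw-free, because the neighborhood of a shared vertex is covered by two cliques.

\subsection*{The case $\ell=\lceil n/2\rceil$}

Let $s=\lceil n/2\rceil+1$, so that $s\geq8$. Write $s=d_1+d_2+d_3$ with integers $d_1\leq d_2\leq d_3\leq d_1+1$. Put $k_2=2d_2$ and $k_3=2d_3$. Put $k_1=2d_1$ if $n$ is odd, and $k_1=2d_1+1$ if $n$ is even. Join $L_{k_1},L_{k_2},L_{k_3}$ cyclically, identifying an end of each with an end of the next. By Lemma \ref{LeRegion} (2), the result is a region, and its order is $k_1+k_2+k_3-3=n$.

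A cycle inside one strip has length at most $\max k_i\leq(2s+4)/3<s-1$. Any other cycle crosses all three strips, and has length at least $s$. So there is no cycle of length $s-1=\lceil n/2\rceil$.

\subsection*{The case $\ell=7$}

Start with two copies of $K_4$ sharing an edge, on the vertex sets $\{a,u,x,y\}$ and $\{b,v,x,y\}$. This is a region in which $a,b,u,v$ are simplicial. Join $a$ to $b$ by two copies of $L_6$ placed end to end, and join $u$ to $v$ in the same way. By Lemma \ref{LeRegion} (2), applied twice, we obtain a region of order $6+9+9=24$.

Every piece has six vertices. A cycle not contained in one piece crosses both strips between $a$ and $b$, or both strips between $u$ and $v$. As $ab$ and $uv$ are not edges, its length is at least $3+3+2=8$.

\subsection*{The case $\ell\geq8$}

For $k\geq5$, obtain $L'_k$ from $L_k$ by adding a vertex $v'_1$ adjacent to $v_1,v_2,v_3$. This graph is claw-free and triangularly connected. Its \emph{twins} $v_1,v'_1$ and its \emph{tip} $v_k$ are simplicial, and each twin is at distance $\lfloor k/2\rfloor$ from the tip.

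Put $d=\lfloor\ell/2\rfloor-1$. Let $G_0=R$ be a copy of $L_{\ell-1}$ with ends $x_0,y_0$. For $i\geq1$, obtain $G_i$ from $G_{i-1}$ by adding two pieces:
\begin{itemize}
\item a copy $A_i$ of $L'_{2d}$, with twins $x_{i-1},x_i$ and tip $z_i$;
\item a copy $B_i$ of $L'_{2d}$ or $L'_{2d-1}$, with twins $y_{i-1},y_i$ and tip $z_i$.
\end{itemize}
Here all vertices other than $x_{i-1},y_{i-1}$ are new, and $A_i,B_i$ share only $z_i$. We always take $B_1$ to be a copy of $L'_{2d}$. By Lemma \ref{LeRegion} (2), every $G_i$ is a region. Each step after the first adds $4d-1$ or $4d-2$ vertices, as we choose. These two numbers are coprime, so every sufficiently large $n$ is the order of some such $G_m$.

Every piece has fewer than $\ell$ vertices. Let $C$ be a cycle of $G_m$ not contained in one piece. A piece has at most three shared vertices, so the edges of $C$ in that piece, if any, form a single path between two of them. Hence the pieces used by $C$ form a cycle in the intersection graph of the pieces. This graph consists of the path $A_m\cdots A_1RB_1\cdots B_m$ and the edges $A_iB_i$. When $C$ passes from $A_i$ to $B_i$, it has at least $2d-1$ edges in $A_i\cup B_i$, and at least $2d$ if $i=1$.

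If $C$ does not use $R$, then it makes such a passage for two values of $i$. Its length is then at least $4d-2=4\lfloor\ell/2\rfloor-6>\ell$.

If $C$ uses $R$, then it has at least $\lfloor(\ell-1)/2\rfloor$ edges in $R$, and it makes such a passage for one value of $i$. If $i\geq2$, it also has an edge in $A_1$. In any case its length is at least
\[
\left\lfloor\frac{\ell-1}{2}\right\rfloor+2d=\ell+\left\lfloor\frac{\ell}{2}\right\rfloor-3>\ell.
\]
So $G_m$ has no cycle of length $\ell$, and Proposition \ref{PrEx} follows.\hfill$\Box$

\end{document}
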